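\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sL}{\mathrm{s}_{\ell}}
\newcommand{\sR}{\mathrm{s}_{\mathrm{r}}}
\newcommand{\ACC}{(\mathrm{ACC}_{\ell})}
\newcommand{\TT}{\mathcal{T}}

\begin{document}
\title{Finitely generated flat modules and left-right symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A ring is a left S-ring if its finitely generated flat left modules are projective. It is proved that a left S-ring need not be a right S-ring. Over each field there is a finitely generated algebra without zero-divisors whose flat left modules are all finitely projective, and which has a non-projective flat right module with two generators. More generally, the least number of generators of a non-projective flat module can be prescribed independently on the left and on the right. For a ring with a polynomial identity these two numbers are shown to be equal.

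It is also proved that a ring whose flat modules are finitely projective need not embed in a one-sided perfect or one-sided noetherian ring, even if it is commutative. This answers a question of Couchot.
\end{abstract}
\maketitle

This paper is concerned with two finiteness properties of the flat modules over a ring $A$. The first is that each finitely generated flat left module is projective. Following Puninski and Rothmaler (\cite{PuRo04}), $A$ is then called a left S-ring, after Sakhajev. The second is that each flat left module is finitely projective, in the sense of Jones (\cite{Jon82}) and Azumaya (\cite{Azu87}). Write $\ACC$ for the ascending chain condition on left annihilators in all matrix rings over $A$. The known sufficient conditions fit in the following diagram (see \cite{Zhu91} and Section~\ref{S:def}):
\[\begin{matrix}
A\ \text{embeds in a left noetherian ring} & \Rightarrow & A\ \text{satisfies}\ \ACC\\
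{} & {} & \Downarrow\\
A\ \text{embeds in a left perfect ring} & \Rightarrow & \text{flat left modules are finitely projective}\\
{} & {} & \Downarrow\\
{} & {} & A\ \text{is a left S-ring.}
\end{matrix}\]

Bass showed in \cite{Bas60} that the projectivity of \emph{all} flat modules is not a left-right symmetric property. The rings over which the \emph{finitely generated} flat modules are projective have been studied for more than fifty years; see Cox and Pendleton (\cite{CoPe70}), J\o ndrup (\cite{Jon70}), and the account of Sakhajev's work in \cite{FHS03}. Whether this property is symmetric is left open in \cite{PuRo04}. The usual one-sided examples give nothing here, because one-sided perfect rings and one-sided noetherian rings are S-rings on both sides. Symmetry holds for exchange rings, semihereditary rings and semilocal rings (\cite{PuRo04}). The closely related property that a projective module is finitely generated as soon as it is so modulo the radical is symmetric for all rings, by a theorem of Z\"oschinger (\cite{Zos81}; see also \cite{FHS05} and \cite{HePr14}).

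We prove that symmetry fails. In Section~\ref{S:univ} we consider the algebra $R$ with generators $a_1,a_2,\dots$ and relations $a_{i+1}a_i=a_i$ over a field. These relations are the familiar way to produce a non-projective cyclic flat right module (\cite{Laz74}). The point is to control the left modules, and we do so by determining all finitely generated submodules of free left $R$-modules. It turns out that $R$ satisfies $\ACC$. So $R$ is a left S-ring which is not a right S-ring (Theorem~\ref{T:univ}).

Let $\sL(A)$ (respectively $\sR(A)$) be the least number of generators of a finitely generated non-projective flat left (respectively right) module, or $\infty$ if there is none. In Section~\ref{S:fg} we use Bergman's coproduct theorems to show that every pair of values of $\sL$ and $\sR$ is taken by a finitely generated algebra, and that there is a finitely generated domain with $\sL=\infty$ and $\sR=2$. In Section~\ref{S:PI} we prove that $\sL(A)=\sR(A)$ if $A$ satisfies a polynomial identity. This is close to the limit, since each finitely generated subalgebra of $R$ satisfies one.

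Couchot asked whether a ring whose flat left modules are finitely projective must be a subring of a left perfect or a left noetherian ring (\cite[Section 1]{Cou07}). He obtained positive answers for valuation rings and for commutative rings with a self FP-injective quotient ring. The rings above give a negative answer in general, and in the last section we give a commutative counterexample.

\section{Definitions and preliminaries}
\label{S:def}
Rings have an identity, which is shared by their subrings. The elements of $A^m$ are rows when $A^m$ is a left module, and columns when it is a right module. If $X$ is a set of columns, $\ell(X)$ or $\ell_A(X)$ is the module of rows $u\in A^m$ such that $uX=0$; we call it a \textbf{left annihilator} in $A^m$. The same notation is used when $X$ is a matrix with $m$ rows, and $\mathrm{r}(Y)$ is defined symmetrically for a set $Y$ of rows. Condition $\ACC$ says that, for each $m$, the left annihilators in $A^m$ satisfy the ascending chain condition. It passes from $A$ to any subring $B$: if $L$ is a left annihilator in $B^m$ then $L=B^m\cap\ell_A(\mathrm{r}_B(L))$, and $\ell_A(\mathrm{r}_B(L))$ increases with $L$.

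A module $M$ is \textbf{finitely projective} if each of its finitely generated submodules is mapped into $M$ through a free module, the composite map being the inclusion. We denote by $\TT(A)$ the class of finitely generated left modules which embed in a free module. Up to isomorphism these are the row spaces $A^mD\cong A^m/\ell(D)$ of finite matrices $D$. They are all finitely presented if and only if $A$ is left coherent.

We shall use Villamayor's criterion (\cite[Theorem 4.23]{Lam99}): if $F$ is free, then $F/L$ is flat if and only if each finite subset of $L$ is fixed pointwise by a homomorphism $F\rightarrow L$. Recall also that a flat module $A^m/L$ is projective if and only if $L$ is finitely generated.

A sequence $(x_i)_{i\geq 1}$ in a ring is a \textbf{right S-sequence} if $x_{i+1}x_i=x_i$ for each $i$. By induction we then have $x_jx_i=x_i$ for all $j>i$. The sequence \textbf{converges} if $x_ix_{i+1}=x_{i+1}$ for all large $i$. The following lemma is a form of Sakhajev's criterion (see \cite{FHS03} and \cite{PuRo04}).

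\begin{lemma}\label{L:seq}
Let $A$ be a ring and $m\geq 1$. Then:
\begin{enumerate}
\item If $(x_i)$ is a right S-sequence in $M_m(A)$ and $L=\bigcup_i x_iA^m$, then $A^m/L$ is flat, and $(x_i)$ converges if and only if $L$ is finitely generated;
\item $\sR(A)>m$ if and only if each right S-sequence in $M_m(A)$ converges, if and only if $\sR(M_m(A))>1$;
\item $\sR(B)\geq\sR(A)$ for each subring $B$ of $A$.
\end{enumerate}
The symmetric assertions hold for $\sL$.
\end{lemma}
\textbf{Proof.} $(1)$. The modules $x_iA^m$ form an ascending chain, and $x_j$ is the identity on $x_iA^m$ for $j>i$. So $A^m/L$ is flat. If the sequence converges, the chain is stationary. Conversely, if $L$ is finitely generated then $L=x_nA^m$ for some $n$. For $i>n$ the matrix $x_i$ is the identity on $L$, whence $x_ix_{i+1}=x_{i+1}$.

$(2)$. By $(1)$ a non-convergent sequence gives $\sR(A)\leq m$. Conversely, let $A^m/L$ be a flat right module, with $L$ not finitely generated. Put $x_1=0$. Given $x_i$ with $x_iA^m\subseteq L$, choose $v\in L\setminus x_iA^m$ and a homomorphism $x_{i+1}:A^m\rightarrow L$ which fixes $v$ and the columns of $x_i$. Then $x_{i+1}x_i=x_i$ and $x_ix_{i+1}v\ne v=x_{i+1}v$. This proves the first equivalence. The second is the first one applied to $M_m(A)$ and the integer $1$.

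$(3)$ follows from $(2)$. \qed

\bigskip
The next proposition is due to Zhu (\cite{Zhu91}). We include the short proof.

\begin{proposition}\label{P:zhu}
Let $A$ be a ring. Assume that the chain
\[\ell(H_1)\subseteq\ell(H_1H_2)\subseteq\ell(H_1H_2H_3)\subseteq\cdots\]
is stationary for each sequence of finite matrices $H_n$ over $A$ whose products are defined; this holds if $A$ satisfies $\ACC$. Then each flat left module is finitely projective, and $A$ is a left S-ring.
\end{proposition}
\textbf{Proof.} Let $M=F/L$ be flat, with $F$ free, and let $N$ be the submodule generated by $z_1,\dots,z_m\in M$. Let $K$ be the module of relations between the $z_i$. If $y=(y_1,\dots,y_m)$ is a lifting of these elements to $F$, its module of relations $K_y$ is contained in $K$. Suppose that $u\in K\setminus K_y$. There is $\theta:F\rightarrow L$ which fixes $\sum u_iy_i$. The elements $y'_i=(1-\theta)(y_i)$ form another lifting, and $K_{y'}\supseteq K_y+Au$. In a basis of $F$ the liftings $y$ and $y'$ are given by finite matrices of the form $G$ and $GH$, with $K_y=\ell(G)$ and $K_{y'}=\ell(GH)$. By hypothesis this step cannot be repeated indefinitely. So $K_y=K$ for some lifting $y$, and $z_i\mapsto y_i$ factors the inclusion $N\rightarrow M$ through $F$. If $M$ is finitely generated we may take $N=M$, and then $M$ is projective. \qed

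\bigskip
By a \textbf{rank} on $A$ we mean a function which assigns to each $N\in\TT(A)$ a \emph{non-increasing} sequence $\rho(N)=(\rho_p(N))_{p\geq 1}$ of non-negative integers, in such a way that:
\begin{itemize}
\item[(R1)] $\rho(N\oplus N')=\rho(N)+\rho(N')$;
\item[(R2)] if $f:N\rightarrow N'$ is a surjective homomorphism between modules of $\TT(A)$, then $\rho(N')\leq\rho(N)$ term by term, and $\rho(N')=\rho(N)$ if and only if $f$ is bijective.
\end{itemize}

\begin{lemma}\label{L:rank}
A right coherent ring $A$ which has a rank satisfies $\ACC$.
\end{lemma}
\textbf{Proof.} First we observe that each descending chain of non-increasing sequences of non-negative integers is stationary. Indeed, after discarding finitely many sequences, they all have the same limit $c$. If the first one equals $c$ from the index $p_0$ on, so do the others, and only finitely many terms remain which can decrease.

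Now let $L_1\subset L_2\subset\cdots$ be a strictly ascending chain of left annihilators in $A^m$. Choose $u_n\in L_{n+1}\setminus L_n$ and put $X_n=\mathrm{r}(\{u_1,\dots,u_n\})$. Since $A$ is right coherent, $X_n$ is finitely generated, whence $N_n=A^m/\ell(X_n)\in\TT(A)$. The module $\ell(X_n)$ is the least left annihilator containing $u_1,\dots,u_n$. So it is contained in $L_{n+1}$ and does not contain $u_{n+1}$. Hence none of the natural surjections $N_n\rightarrow N_{n+1}$ is bijective, and the sequences $\rho(N_n)$ strictly decrease. This is a contradiction. \qed

\section{The algebra of a generic S-sequence}
\label{S:univ}
Let $k$ be a field. We denote by $R$, or $R(k)$, the $k$-algebra with generators $a_1,a_2,\dots$ and relations
\[a_ja_i=a_i\qquad(j>i).\]
They are equivalent to the relations $a_{i+1}a_i=a_i$. We put $b_i=1-a_i$, so that the relations can also be written $b_ja_i=0$ for $j>i$. Let $R_n$ be the subalgebra generated by $a_1,\dots,a_n$. The following assignments respect the relations and define homomorphisms of $k$-algebras:
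\begin{itemize}
\item $\varepsilon:R\rightarrow k$, where $\varepsilon(a_i)=0$ for each $i$;
\item $\pi_p:R\rightarrow R_p$, where $\pi_p(a_i)=a_i$ if $i\leq p$ and $\pi_p(a_i)=1$ if $i>p$;
\item $\chi_p:R\rightarrow k(t)$, where $\chi_p(a_i)$ is $0$, $t$ or $1$ according as $i<p$, $i=p$ or $i>p$.
\end{itemize}

\begin{lemma}\label{L:basis}
The following assertions hold:
\begin{enumerate}
\item The words $a_1^{e_1}\cdots a_n^{e_n}$ form a $k$-basis of $R_n$. The left $R_n$-module $R$ is free, and the powers of $b_n$ form a basis of the left $R_{n-1}$-module $R_n$;
\item $b_jx=\varepsilon(x)b_j$ for each $x\in R_{j-1}$;
\item $\ker\pi_p=Rb_{p+1}$ and $R=R_p\oplus Rb_{p+1}$. The same is true with $R_n$ in place of $R$ if $n>p$;
\item $R_n$ is isomorphic to its opposite ring.
\end{enumerate}
\end{lemma}
\textbf{Proof.} $(1)$. The reductions $a_ja_i\mapsto a_i$ shorten the words. Their only overlaps are the words $a_la_ja_i$ with $l>j>i$, and both ways of reducing such a word lead to $a_i$. By the diamond lemma (\cite{Ber78}) the words with non-decreasing indices form a basis of $R$, and the assertions follow. The same argument shows that $R_n$ is presented by $a_1,\dots,a_n$ and the relations between these generators.

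$(2)$ holds because $b_ja_i=0$ for $i<j$.

$(3)$. By $(2)$, $b_j=b_jb_{p+1}$ for $j>p+1$. So $wa_j\equiv w$ modulo $Rb_{p+1}$ for each $w\in R$ and $j>p$. By deleting the last letters of the basic words we get $R=R_p+Rb_{p+1}$. It remains to note that $\pi_p$ is the identity on $R_p$ and is zero on $Rb_{p+1}$. The proof for $R_n$ is the same.

$(4)$. The map $a_i\mapsto b_{n+1-i}$, extended by reversing products, sends $b_ja_i$ to $b_{n+1-i}a_{n+1-j}$, which is zero if $j>i$. So it defines an involution of $R_n$. \qed

\bigskip
Let $V_p$ be the ring $R_p$, viewed through $\pi_p$ as a left module over $R$, or over $R_n$ for $n\geq p$. Thus $V_p\cong R/Rb_{p+1}$. Over $R_n$, the module $V_n$ is free of rank one and $V_p\cong R_n/R_nb_{p+1}$ for $p<n$. If $N$ is a finitely generated left module over $R$, or over $R_n$ with $n\geq p$, we put
\[\rho_p(N)=\dim_{k(t)}\bigl(k(t)\otimes_{\chi_p}N\bigr).\]
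Since $\chi_p(b_{q+1})=0$ exactly when $p\leq q$, we have
\begin{equation}\label{E:rho}
\rho_p(V_q)=1\ \text{if}\ p\leq q,\qquad\rho_p(V_q)=0\ \text{if}\ p>q.
\end{equation}

By Lemma~\ref{L:basis}, $R_n$ is a skew polynomial ring over $R_{n-1}$ for the endomorphism $\varepsilon$. Iterated skew polynomial rings are a source of one-sided examples since Jategaonkar's paper \cite{Jat69}, where the endomorphisms are injective. Here the image of $\varepsilon$ is the ground field, and this allows the following induction.

\begin{proposition}\label{P:finite}
Let $n\geq 1$ and $N,N'\in\TT(R_n)$. Then:
\begin{enumerate}
\item $N$ is a finite direct sum of copies of $V_1,\dots,V_n$;
\item A surjective homomorphism $f:N\rightarrow N'$ is bijective if $\rho_p(N)=\rho_p(N')$ for each $p\leq n$.
\end{enumerate}
\end{proposition}
\textbf{Proof.} If $n=1$ then $R_1=k[a_1]$, the modules are free and both assertions are clear. Let $n\geq 2$ and assume that they hold for $n-1$. We put $S=R_{n-1}$, $T=R_n$ and $y=b_n$. Then $T=S\otimes_kk[y]$ as a left $S$-module, and $T=S\oplus Ty$ where $Ty$ is a two-sided ideal. Let $\phi:T\rightarrow k[y]$ be the algebra homomorphism which fixes $y$ and agrees with $\varepsilon$ on $S$. By Lemma~\ref{L:basis}(2), $yx=y\phi(x)$ for each $x\in T$.

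We may assume that $N\subseteq T^d$, and we apply $\phi$ to each coordinate. Then $E=\phi(N)$ is a $k[y]$-submodule of $k[y]^d$. So it is free, of rank $r$ say. We have $yN=yE\subseteq k[y]^d$, and therefore
\begin{equation}\label{E:key}
TyN=S\otimes_kyE\subseteq S\otimes_kk[y]^d=T^d.
\end{equation}
Let $H$ be a complement of the $k$-subspace $yE$ in $k[y]^d$. Then $T^d=TyN\oplus(S\otimes_kH)$ as an $S$-module. It follows that
\[N=TyN\oplus\overline{N},\qquad\text{where}\ \overline{N}=N\cap(S\otimes_kH).\]
The $S$-module $\overline{N}\cong N/TyN$ is finitely generated and is contained in a free module. So $N/TyN\in\TT(S)$.

$(1)$. By induction $\overline{N}=Sg_1\oplus\dots\oplus Sg_c\oplus N_0$, where $g_1,\dots,g_c$ are linearly independent over $S$ and $N_0$ is a finite direct sum of modules $V_p$ with $p\leq n-2$. The element $a_{n-1}$ acts as the identity on $N_0$ and $\phi(a_{n-1})=0$. Hence $\phi(N_0)=0$, and $E=yE+\sum_ik\phi(g_i)$. After changing $g_1,\dots,g_c$ by a matrix of $\mathrm{GL}_c(k)$, we may assume that $\phi(g_1),\dots,\phi(g_r)$ give a $k$-basis of $E/yE$ and that $\phi(g_i)\in yE$ for $i>r$. By applying a matrix of $\mathrm{GL}_r(k)$ to any basis of $E$, we get a $k[y]$-basis $h_1,\dots,h_r$ of $E$ with $h_i\equiv\phi(g_i)$ modulo $yE$. We put $h_i=0$ for $i>r$, and
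\[g'_i=g_i+h_i-\phi(g_i)\qquad(1\leq i\leq c).\]
Then $g'_i-g_i\in yE\subseteq TyN$ and $\phi(g'_i)=h_i$. So the $g'_i$ are linearly independent over $S$, and
\[N=(S\otimes_kyE)\oplus Sg'_1\oplus\dots\oplus Sg'_c\oplus N_0.\]
The elements $y^eg'_i=y^eh_i$, where $e\geq 1$ and $i\leq r$, form a $k$-basis of $yE$. Consequently $(S\otimes_kyE)\oplus Sg'_1\oplus\dots\oplus Sg'_r$ is a free $T$-module with basis $g'_1,\dots,g'_r$. The other summands lie in the kernel of $\phi$, so they are annihilated by $y$. Hence all their $S$-submodules are $T$-submodules, on which $T$ acts through $\pi_{n-1}$. Thus $Sg'_i\cong V_{n-1}$ for $i>r$, and the decomposition of $N_0$ is a decomposition over $T$.

$(2)$. For $p<n$ we have $\chi_p=\chi_p\circ\pi_{n-1}$, whence $\rho_p(N/TyN)=\rho_p(N)$, and likewise for $N'$. By induction the surjection $N/TyN\rightarrow N'/TyN'$ is bijective. So $\ker f\subseteq TyN$. We have $yV_p=0$ for $p<n$ and $yV_n=yk[y]$. By $(1)$ and (\ref{E:rho}) it follows that $yN$ and $yN'$ are free $k[y]$-modules of the same finite rank $\rho_n(N)$. So the surjection $yN\rightarrow yN'$ induced by $f$ is bijective. By (\ref{E:key}) the restriction $TyN\rightarrow TyN'$ of $f$ is obtained from it by applying $S\otimes_k-$. Hence $\ker f=0$. \qed

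\begin{theorem}\label{T:univ}
Let $k$ be a field and $R=R(k)$. Then:
\begin{enumerate}
\item Each finitely generated submodule of a free left $R$-module is a finite direct sum of copies of $R$ and of the modules $V_p$, $p\geq 1$;
\item $\rho=(\rho_p)_{p\geq 1}$ is a rank on $R$;
\item $R$ is left and right coherent and satisfies $\ACC$;
\item Each flat left $R$-module is finitely projective;
\item The cyclic right module $R/\sum_ia_iR$ is flat and is not projective.
\end{enumerate}
In particular $R$ is a left S-ring and is not a right S-ring.
\end{theorem}
\textbf{Proof.} Let $D$ be a finite matrix with $m$ rows, and choose $n\geq 2$ such that its entries are in $R_{n-1}$. We claim that
\begin{equation}\label{E:limit}
\ell_R(D)=R\,\ell_{R_n}(D),\qquad\text{so that}\qquad R^mD\cong R\otimes_{R_n}R_n^mD.
\end{equation}
Let $u\in\ell_R(D)$. We write $u=u'+u''$ with $u'\in R_{n-1}^m$ and $u''\in(Rb_n)^m$. By Lemma~\ref{L:basis}(2), $0=uD=u'D+u''\varepsilon(D)$. The first term has its entries in $R_{n-1}$ and the second in $Rb_n$, so both are zero. Since $\varepsilon(D)$ is a matrix over $k$, the row $u''$ is a sum of rows $xb_nv$, where $x\in R$, $v\in k^m$ and $v\varepsilon(D)=0$. Now $u'$ and the rows $b_nv$ belong to $\ell_{R_n}(D)$. The claim is proved.

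$(1)$ follows from (\ref{E:limit}) and Proposition~\ref{P:finite}(1), because $R\otimes_{R_n}V_n\cong R$ and $R\otimes_{R_n}V_p\cong R/Rb_{p+1}\cong V_p$ for $p<n$.

$(2)$. By $(1)$ and (\ref{E:rho}), the sequence $\rho(N)$ is non-increasing for each $N\in\TT(R)$. Condition (R1) and the inequality in (R2) are clear. Let $f:N\rightarrow N'$ be surjective, where $N=R^mD$, $N'\subseteq R^{d}$ and $\rho(N)=\rho(N')$. Let $D'$ be the matrix whose rows are the images of the rows of $D$. Then $N'=R^mD'$ and $\ell_R(D)\subseteq\ell_R(D')$. Choose $n\geq 2$ such that $D$ and $D'$ have their entries in $R_{n-1}$. By (\ref{E:limit}), the surjection $R_n^mD\rightarrow R_n^mD'$ preserves $\rho_p$ for each $p\leq n$. By Proposition~\ref{P:finite}(2) we get $\ell_{R_n}(D)=\ell_{R_n}(D')$. So $\ell_R(D)=\ell_R(D')$ by (\ref{E:limit}), and $f$ is bijective.

$(3)$. The modules $V_p$ are finitely presented. So $R$ and the rings $R_n$ are left coherent. By Lemma~\ref{L:basis}(4), $R_n$ is right coherent too. If $Y$ is a finite set of rows over $R_n$, then $\mathrm{r}_R(Y)=\mathrm{r}_{R_n}(Y)R$ because $R$ is a free left $R_n$-module, and this module is finitely generated. Hence $R$ is right coherent, and Lemma~\ref{L:rank} applies.

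$(4)$ and the fact that $R$ is a left S-ring follow from Proposition~\ref{P:zhu}.

$(5)$. The words $a_ia_{i+1}$ and $a_{i+1}$ are distinct elements of a basis of $R$. So $(a_i)$ is a right S-sequence which does not converge, and we use Lemma~\ref{L:seq}(1). \qed

\begin{remark}
\textnormal{The weak global dimension of $R$ is at most $2$. Indeed $\chi_q(b_{p+1})=1$ for $q>p+1$. So $\rho_q(Rb_{p+1})\geq 1$ for all large $q$, hence for all $q$, and the surjection $R\rightarrow Rb_{p+1}$ is bijective by (R2). Thus the modules $V_p$, and with them all finitely generated left ideals, have projective dimension at most $1$.}
\end{remark}

\section{Finitely generated algebras and domains}
\label{S:fg}
We first recall the results of Bergman that we need. Let $K$ be a field, let $A$ and $E$ be rings containing $K$ as a subring, not necessarily central, and let $C=A\sqcup_KE$ be their coproduct over $K$. A \textbf{standard module} is a left module
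\[N=(C\otimes_KN_K)\oplus(C\otimes_AN_A)\oplus(C\otimes_EN_E),\]
given together with its \textbf{components} $N_K$, $N_A$, $N_E$, which are modules over $K$, $A$, $E$. A homomorphism of standard modules is \textbf{standard} if it is induced by homomorphisms between corresponding components. A \textbf{transfer} removes a free summand of rank one from one component and adds a free summand of rank one to another. The following statements, and their analogues for right modules, are contained in \cite[Proposition 2.1, Theorems 2.2 and 2.3]{Ber74a}.
\begin{itemize}
\item[(B1)] The components of a standard module embed in it. The rings $A$ and $E$ embed in $C$, and $C$ is a free module over each of them.
\item[(B2)] Each submodule of a standard module is isomorphic to a standard module.
\item[(B3)] Let $f:N\rightarrow N'$ be a surjective homomorphism of finitely generated standard modules. There are a standard module $N^*$, whose components are obtained from those of $N$ by finitely many transfers, and an isomorphism $g:N^*\rightarrow N$ such that $f\circ g$ is standard.
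\end{itemize}
In \cite{Ber74a} the map $g$ is a composite of transfers and transvections. The latter are automorphisms of standard modules, so they do not change the components.

Assertion $(3)$ below is Bergman's argument for producing $n$-firs (see \cite{Ber74a} and \cite{Ber74b}). Rings which separate $n$ from $n+1$ generators in questions of flatness were already constructed by J\o ndrup (\cite{Jon71}).

\begin{lemma}\label{L:coprod}
Let $C=A\sqcup_KE$, where $E=M_q(\Delta)$ for a skew field $\Delta$. Then:
\begin{enumerate}
\item If $A$ has a rank, so has $C$;
\item If $A$ is right coherent, so is $C$;
\item Let $U$ be the simple right $E$-module, $P=U\otimes_EC$ and $m<q$. If $f$ is a non-injective homomorphism from $P^m$ onto a submodule $N$ of a free right $C$-module, then $N\cong P^{m'}$ for some $m'<m$.
\end{enumerate}
\end{lemma}
\textbf{Proof.} The cokernel of a standard homomorphism is the standard module built on the cokernels of its components. So, by (B1), a standard homomorphism is surjective (respectively bijective) if and only if its components are. In particular the components of a finitely generated standard module are finitely generated. Let $N\in\TT(C)$. By (B2) we can write $N$ as a standard module, and $N_A\in\TT(A)$ by (B1). The same remarks apply to right modules.

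$(1)$. Let $\rho$ be a rank on $A$. By (R2) applied to $A\rightarrow 0$ we have $\rho(A)\ne 0$. For a standard module $N\in\TT(C)$ we put
\[\rho'(N)=q\,\rho(N_A)+(q\dim_KN_K+\mathrm{length}_EN_E)\,\rho(A).\]
This is a non-increasing sequence of non-negative integers. A free summand of rank one of any component contributes $q\rho(A)$. So transfers do not change $\rho'$. Let $f:N\rightarrow N'$ be a surjection between standard modules of $\TT(C)$. By (B3) we can make $f$ standard without changing $\rho'(N)$, and then its components are surjective. Hence $\rho'(N')\leq\rho'(N)$, with equality if and only if the three components are bijective, that is, if and only if $f$ is bijective. When $f$ is an isomorphism this shows that $\rho'(N)$ does not depend on the chosen components. So $\rho'$ is well defined on $\TT(C)$ and satisfies (R1) and (R2).

$(2)$. The components of a finitely generated submodule of a free right $C$-module are finitely presented. So this submodule is finitely presented.

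$(3)$. The only non-zero component of $P^m$ is $U^m$, which has no non-zero free summand since $m<q$. So no transfer is possible. By (B2) and (B3), $N$ is standard, $N_K=N_A=0$, and $N_E$ is a proper quotient of $U^m$. \qed

\bigskip
To obtain finitely generated algebras we encode the sequence $(a_i)$ as the difference between two embeddings of one field. This is an analogue of the method used for countable groups in \cite{HNN49}.

\begin{lemma}\label{L:embed}
Let $k$ be a field. There are $k$-algebras $R(k)\subseteq B\subseteq A$ such that $B$ is finitely generated, and $A$ is right coherent and has a rank.
\end{lemma}
\textbf{Proof.} Let $K=k(t_i\mid i\in\mathbb{Z})$ and let $\sigma$ be its $k$-automorphism $t_i\mapsto t_{i+1}$. Let $\Delta$ be the skew field of fractions of the Ore domain $K[\tau;\sigma]$. In $\Delta$ we have $t_i=\tau^it_0\tau^{-i}$.

Let $A_0=M_2(R(K))$, with matrix units $e_{ij}$. Right coherence and the existence of a rank are Morita invariant, since $\TT$ consists of the finitely generated submodules of projective modules. So $A_0$ has these two properties by Theorem~\ref{T:univ}. The field $K$ is central in $R(K)$, and
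\[\delta(f)=\sum_{i\geq 1}\frac{\partial f}{\partial t_i}\,a_i\]
defines a $k$-linear derivation $\delta:K\rightarrow R(K)$. Hence
\[\iota_1(f)=\begin{pmatrix}f&0\\0&f\end{pmatrix}\quad\text{and}\quad\iota_2(f)=\begin{pmatrix}f&\delta(f)\\0&f\end{pmatrix}\]
define two embeddings of $k$-algebras $K\rightarrow A_0$. We form $A_1=A_0\sqcup_K\Delta$ by means of $\iota_1$, and then $A=A_1\sqcup_K\Delta$ by means of $\iota_2$. These rings are $k$-algebras, because $k$ is central in each factor. By Lemma~\ref{L:coprod}, $A$ is right coherent and has a rank.

Let $\tau_1,\tau_2\in A$ be the two copies of $\tau$, and let $B$ be the $k$-subalgebra generated by
\[e_{12},\ e_{21},\ \iota_1(t_0),\ \iota_2(t_0),\ \tau_1^{\pm 1},\ \tau_2^{\pm 1}.\]
It contains $\iota_j(t_i)=\tau_j^i\iota_j(t_0)\tau_j^{-i}$ for $j=1,2$. So, for each $i\geq 1$, it contains $c_i=\iota_2(t_i)-\iota_1(t_i)=a_ie_{12}$, and also $c_ie_{21}+e_{21}c_i$, which is the scalar matrix $a_i$. These scalar matrices generate a copy of $R(k)$. \qed

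\begin{theorem}\label{T:fg}
Let $k$ be a field and let $q\geq 1$ be an integer. There is a finitely generated $k$-algebra $W_q$ with the following properties:
\begin{enumerate}
\item $W_q$ satisfies $\ACC$. So each flat left module is finitely projective, and each finitely generated flat left module is projective;
\item Some flat right module with $q$ generators is not projective;
\item Each flat right module with fewer than $q$ generators is projective.
\end{enumerate}
Moreover, $W_q$ is a domain if $q\geq 2$.
\end{theorem}
\textbf{Proof.} Let $B\subseteq A$ be as in Lemma~\ref{L:embed} and let $C=A\sqcup_kM_q(k)$. Then $C=M_q(W)$, where $W$ is the centralizer of $M_q(k)$ in $C$. Let $W_q$ be the subalgebra of $W$ generated by the entries of a finite set of generators of $B$. Thus
\[R(k)\subseteq B\subseteq M_q(W_q)\subseteq C.\]

$(1)$. By Lemmas~\ref{L:coprod} and \ref{L:rank}, $C$ satisfies $\ACC$. So does its subring $W_q$, and we apply Proposition~\ref{P:zhu}.

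$(2)$. The ring $M_q(W_q)$ contains the non-convergent right S-sequence $(a_i)$. We use Lemma~\ref{L:seq}.

$(3)$. The Morita equivalence between right $C$-modules and right $W$-modules takes the module $P$ of Lemma~\ref{L:coprod}(3) to $W$. So we have:
\begin{itemize}
\item[$(*)$] if $m<q$, the image of a non-injective homomorphism from $W^m$ into a free right $W$-module is isomorphic to $W^{m'}$ for some $m'<m$.
\end{itemize}
Let $1\leq m<q$, let $(x_i)$ be a right S-sequence in $M_m(W)$ and let $L_i$ be the kernel of $1-x_i$ on $W^m$. Then $L_i\subseteq x_iW^m\subseteq L_{i+1}$, and $W^m/L_i$ embeds in $W^m$. By repeated use of $(*)$, at most $m$ inclusions are strict in the chain $0\subseteq L_1\subseteq L_2\subseteq\cdots$. So the chain $(x_iW^m)$ is stationary and $(x_i)$ converges. By Lemma~\ref{L:seq}, $\sR(W_q)\geq\sR(W)\geq q$.

If $q\geq 2$, then $(*)$ with $m=1$ shows that left multiplication by a non-zero element of $W$ is injective. So $W$ and $W_q$ are domains. \qed

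\begin{corollary}\label{C:pairs}
Let $k$ be a field and $p,q\in\{1,2,\dots,\infty\}$. There is a finitely generated $k$-algebra $A$ such that $\sL(A)=p$ and $\sR(A)=q$.
\end{corollary}
\textbf{Proof.} Put $W_{\infty}=k$. Then $\sL(W_q)=\infty$ and $\sR(W_q)=q$ in all cases. The value of $\sL$ or $\sR$ on a product of two rings is the least of its values on the factors. So we can take $A=W_p^{\mathrm{op}}\times W_q$. \qed

\section{Rings with a polynomial identity}
\label{S:PI}
A ring is a \textbf{PI-ring} if it satisfies a monic polynomial identity with integer coefficients. It then satisfies a multilinear identity of some degree $d$ in which $X_1\cdots X_d$ has coefficient $1$, and its matrix rings are PI-rings (\cite[Chapter 13]{McRo87}). A ring has \textbf{bounded index} if there is $d$ such that $z^d=0$ for each nilpotent element $z$. A left or right noetherian ring has bounded index, because its prime radical is nilpotent and the factor ring embeds in a semisimple ring by Goldie's theorem.

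\begin{lemma}\label{L:triang}
Let $B$ be a ring, or an algebra over a field, which is generated by a right S-sequence $(x_i)$. Put $Z_i=x_iB\cap B(1-x_{i+1})$ and $N=\sum_iZ_i$. Then the $Z_i$ are two-sided ideals, $Z_jZ_i=0$ for $j\geq i$, and $B/N$ is commutative.
\end{lemma}
\textbf{Proof.} Put $y_i=1-x_i$. We have $x_jx_i=x_i$ if $j>i$, and $x_j\in x_iB$ if $j\leq i$. So $x_iB$ is a two-sided ideal. Similarly $y_iy_j=y_i$ if $j<i$, and $y_j\in By_i$ if $j\geq i$. So $By_i$ is a two-sided ideal. If $j\geq i$ then $Z_jZ_i\subseteq By_{j+1}x_iB=0$. Finally $x_jx_i-x_ix_j=x_iy_j\in Z_i$ for $j>i$. \qed

\bigskip
The next lemma rests on standard lifting arguments; compare \cite[Proposition 6.1]{FHS05}.

\begin{lemma}\label{L:nilp}
Let $B$ be a ring and let $N$ be a nilpotent ideal such that $B/N$ is commutative. If $\sL(B)>1$ then $\sR(B)>1$.
\end{lemma}
\textbf{Proof.} Let $(x_i)$ be a right S-sequence in $B$ and $L=\bigcup_ix_iB$. We denote images in $B/N$ by a bar, and we put $x_0=0$. By Lemma~\ref{L:seq}, $\overline{L}$ is a pure ideal of $\overline{B}$. It is projective by the dual basis lemma, since
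\[u=\sum_{i\geq 1}\bigl((\bar{x}_i-\bar{x}_{i-1})u\bigr)\bar{x}_{i+1}\qquad\text{for each}\ u\in\overline{L},\]
where $(\bar{x}_i-\bar{x}_{i-1})u=0$ for all large $i$. If $F$ is a free left $B$-module, the map $\mathrm{End}(F)\rightarrow\mathrm{End}(F/NF)$ is onto and has a nilpotent kernel, so idempotents lift. Hence there is a projective \emph{left} $B$-module $Q$ such that $Q/NQ\cong\overline{L}$. Let $g:Q\rightarrow B$ be a lifting of the inclusion $\overline{L}\rightarrow\overline{B}$.

Consider the right modules $X$ for which $X\otimes_Bg$ is injective. By purity they include the modules annihilated by $N$. They are closed under extensions because $Q$ and $B$ are flat. Since $N$ is nilpotent, every right module is among them. So $g$ is a pure monomorphism and $B/g(Q)$ is a cyclic flat left module. By hypothesis it is projective. It follows that $Q$ and $\overline{L}$ are finitely generated, whence $L=x_nB+(L\cap N)$ for some $n$. Each $u\in L\cap N$ satisfies $u=x_ju\in LN$ for large $j$. So $L=x_nB+LN$, and $L=x_nB$ because $N$ is nilpotent. Hence $(x_i)$ converges. \qed

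\begin{theorem}\label{T:PI}
Let $A$ be a ring which satisfies one of the following conditions:
\begin{enumerate}
\item $A$ is a PI-ring;
\item $M_m(A)$ has bounded index for each $m$.
\end{enumerate}
Then $\sL(A)=\sR(A)$. In particular, $A$ is a left S-ring if and only if it is a right S-ring.
\end{theorem}
\textbf{Proof.} Both conditions are symmetric. So it is enough to assume that $\sL(A)>m$ and to show that each right S-sequence $(x_i)$ in $M_m(A)$ converges. Let $B$ be the subring generated by the $x_i$. By Lemma~\ref{L:seq}, $\sL(B)>1$. By Lemma~\ref{L:nilp} it remains to prove that the ideal $N$ of Lemma~\ref{L:triang} is nilpotent. The group $N^d$ is generated by the products $z_1\cdots z_d$, where $z_l\in Z_{i_l}$ and $i_1<\dots<i_d$. For such elements, $z_{l'}z_l=0$ whenever $l'\geq l$.

In case $(1)$ we substitute $z_1,\dots,z_d$ in a multilinear identity of $M_m(A)$, of degree $d$, in which $X_1\cdots X_d$ has coefficient $1$. Every other monomial vanishes, whence $z_1\cdots z_d=0$.

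In case $(2)$ let $d$ be a bound for the index of $M_m(A)$ and $z=z_1+\dots+z_d$. Then $z^{d+1}=0$, whence $z_1\cdots z_d=z^d=0$. \qed

\begin{remark}
\textnormal{The theorem does not extend to directed unions of PI-rings. The algebra $R_n$ is generated by the right S-sequence $a_1,\dots,a_n,1,1,\dots$, for which $Z_i=0$ if $i\geq n$. So $N^n=0$, and $R_n$ satisfies the identity $[X_1,Y_1]\cdots[X_n,Y_n]=0$. But the union $R$ of these algebras has $\sL(R)=\infty$ and $\sR(R)=1$.}
\end{remark}

\section{Subrings of perfect or noetherian rings}
\label{S:comm}
A left or right perfect ring is semiperfect, and so it is an S-ring on both sides (see \cite{PuRo04}). A left or right noetherian ring is an S-ring on its noetherian side, and on the other side too by Theorem~\ref{T:PI}. Hence, by Lemma~\ref{L:seq}(3), none of these rings can contain $R$ or $W_q$. This answers the question of \cite{Cou07} recalled in the introduction, even for finitely generated domains. For commutative rings a different obstruction is needed.

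Let $k$ be a field. For $i\geq 1$ we put $K_i=k(t_{i+1},t_{i+2},\dots)$ and $\Lambda_i=K_i[e]/(e^{i+1})$. In $\prod_{i\geq 1}\Lambda_i$, let $u_j$ be the element whose $i$-th component is $t_j$ if $i<j$ and $0$ if $i\geq j$. Let $v_j$ be the element whose $j$-th component is $e$ and whose other components are $0$.

\begin{theorem}\label{T:comm}
Let $A$ be the commutative $k$-algebra generated by the elements $u_j$ and $v_j$, $j\geq 1$. Then:
\begin{enumerate}
\item Each flat $A$-module is finitely projective;
\item $A$ is not a subring of a left or right noetherian ring;
\item $A$ is not a subring of a left or right perfect ring.
\end{enumerate}
\end{theorem}
\textbf{Proof.} $(1)$. The components of an element of $A$ are polynomials in $e$ and the $t_j$. They all have the same constant term, and almost all of them are equal to this constant. Let $G$ be a finite matrix over $A$ with $m$ rows. Let $G_i$ be its $i$-th component, let $c(G)$ be the rank of the matrix of its constant terms, and put
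\[\lambda_i(G)=\frac{1}{i+1}\dim_{K_i}(\Lambda_i^mG_i).\]
Some minor of $G_i$ of size $c(G)$ is a unit of $\Lambda_i$. So $\lambda_i(G)\geq c(G)$ for each $i$. Equality holds for almost all $i$, since $G_i$ is then the matrix of constant terms.

Now let $G^{(n)}=H_1\cdots H_n$, with the $H_n$ as in Proposition~\ref{P:zhu}. The numbers $c(G^{(n)})$ and $\lambda_i(G^{(n)})$ do not increase with $n$. Choose $n_0$ such that $c(G^{(n)})$ has a constant value $c$ for $n\geq n_0$, and then $i_0$ such that $\lambda_i(G^{(n_0)})=c$ for $i>i_0$. It follows that $\lambda_i(G^{(n)})=c$ for all $i>i_0$ and $n\geq n_0$. Only finitely many indices $i$ remain. So there is $n_1$ such that, for every $i$, the number $\lambda_i(G^{(n)})$ is constant for $n\geq n_1$. By counting dimensions, all the chains $\ell_{\Lambda_i}(G_i^{(n)})$ are constant for $n\geq n_1$, and so is the chain $\ell_A(G^{(n)})$. We conclude by Proposition~\ref{P:zhu}.

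$(2)$. We have $v_j^j\ne 0=v_j^{j+1}$. So no ring containing $A$ has bounded index.

$(3)$. Suppose that $A$ is a subring of a left or right perfect ring $S$. By \cite[Theorem P]{Bas60}, $S$ has no infinite set of orthogonal idempotents and satisfies the descending chain condition on principal ideals on one side. So $S$ is strongly $\pi$-regular by \cite{Dis76}. By \cite{Dra58}, for each $j$ there is an idempotent $f_j\in Su_j$ which commutes with every element commuting with $u_j$, and such that $1-f_j$ is annihilated by a power of $u_j$. The $f_j$ commute with the elements of $A$, and therefore with each other. So the products $g_n=(1-f_1)\cdots(1-f_n)$ form a descending chain of idempotents.

Since $u_jv_n=0$ for $j\leq n$, we have $g_nv_n=v_n$. On the other hand $g_{n+1}v_n$ is annihilated by a power of $u_{n+1}$, while $v_n$ is not. Hence $g_n\ne g_{n+1}$ for each $n$. The elements $g_n-g_{n+1}$ are infinitely many non-zero orthogonal idempotents, and this is a contradiction. \qed

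\end{document}
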